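# Temporal cliques need more than 2n edges, and 5n/2 + o(n) edges give constant stretch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct temporal cliques on $n$ vertices in which every temporal spanner has at least $(2+\frac1{240})n-O(1)$ edges. This refutes the conjectured bound $2n-3$, even asymptotically. We also prove that every temporal clique has a spanner with $\frac52n+o(n)$ edges and stretch 11. The best previous upper bound was $7n$, with no bound on the stretch.

## 1. Introduction

A *temporal clique* is a complete graph on $n$ vertices whose edges have distinct times. A path is *temporal* if its times increase. A *spanner* is a set of edges containing a temporal path from every vertex to every other. It has *stretch* $k$ if these paths can be chosen with at most $k$ edges. Let $f(n)$ be the least number such that every temporal clique on $n$ vertices has a spanner with at most $f(n)$ edges.

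Mertzios, Molter, Morawietz and Spirakis [11] study the design of temporal networks of bounded stretch. There the graph is given, the times are chosen with period $\Delta$, and stretch measures duration. In that setting no general guarantee beats the trivial factor $\Delta$. Indeed, take a graph of minimum degree $2\Delta$ and girth above $(\Delta+1)\ell$. Some label class contains a cycle, and $\ell$ consecutive edges of it force stretch at least $\Delta-(\Delta-1)/\ell$. This answers their first open question.

We study the complementary design problem, which they cite as a motivation: the times are given and the edges are chosen. General temporal graphs need not have sparse spanners [3, 10], and cliques are the central case.

**Previous results.**

- Gossip theory gives $f(n)\ge 2n-4$ [4]. No lower bound $(2+c)n$ was known. The conjectured answer, going back to Casteigts, Peters and Schoeters [9], was $2n-3$.
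- After a first bound of Akrida, Gąsieniec, Mertzios and Spirakis [1], the bound $f(n)=O(n\log n)$ was proved in [9]; see also [2, 8].
- Baligács [5] proved $f(n)\le 7n$ and asked whether linear size is compatible with constant stretch.
- For constant stretch, the best size bound was $n^{1+2/\sqrt{\ln n}}$, attained with stretch 3 [6]. Stretch 2 can require $\Omega(n^2)$ edges [7].

**New results.**

**Theorem 1.** $f(n)\ge (2+\frac1{240})n-O(1)$.

**Theorem 2.** Every temporal clique has a spanner of stretch 11 with at most $\frac52n+O(n^{199/200})$ edges.

**Theorem 3.** Every temporal clique has a spanner of stretch 3 with at most $8n\log_2 n$ edges, and one of stretch 7 with $6n+o(n)$ edges.

The upper bounds also hold for multiple labels and non-decreasing paths: keep one label per edge and break ties.

The proofs are self-contained. They build on shifted matchings [2], two-tree counting from gossip theory [4], extended stars [5], and delegation to representatives [7, 9].

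**Notation.** We compare edges by their times. Write $e\to e'$ if $e,e'$ share an end and $e\le e'$. Suppose $e_1\to\dots\to e_k$ is a *chain* with $s\in e_1$ and $t\in e_k$. Then its edges contain a temporal $s$–$t$ path, since by induction $s$ reaches both ends of $e_i$ by the time of $e_i$. The *mirror* of a statement reverses time and exchanges sources with targets.

## 2. The lower bound

The function $f$ is non-decreasing. To see this, duplicate a vertex and place each new edge immediately after its original. Contracting the two copies turns a spanner into a spanner. So we may assume $n=6N$ with $N$ large. Put $m=3N$.

### 2.1 The clique

The vertex set is $A\cup B$, where $A=\{a_j\}$ and $B=\{b_j\}$ are indexed by $\mathbb Z_m$. Edges inside $B$ come first, then the *cross* edges between $A$ and $B$, then the edges inside $A$.

The cross edge $a_jb_i$ has time $(i-j)\bmod m$, with one change. For $j\equiv1\pmod 3$, call $a_j,a_{j+1}$ *twins*. Call $b_i$ *outer* for these twins if $d=(i-j)\bmod m$ lies in $[2,m-2]$. In that case $a_jb_i$ gets time $d-\frac23$ and $a_{j+1}b_i$ gets time $d-\frac13$. Break remaining ties arbitrarily.

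The cross edges are thus ordered as follows.

- At $a_j$ the order is $b_j,b_{j+1},\dots,b_{j-1}$.
- At $b_i$ the order is $a_i,a_{i-1},\dots,a_{i+1}$, except that twins for which $b_i$ is outer are swapped.

In particular, $a_jb_j$ is the first cross edge at both its ends, and $a_{j+1}b_j$ is the last.

A temporal path from $A$ to $B$ uses only cross edges. Lift the edges $a_jb_i$ of any temporal path of cross edges to integer pairs $(j,i)$ with $0\le i-j<m$, keeping the index of each shared vertex. Then $i$ never decreases, and $j$ increases only in a step from the lower twin to the upper twin.

Consider a path from $a_j$ to $b_i$, where $j\le i<j+m$. Its final lifted $B$-index $i'$ equals $i$, or possibly $j+m$ when $i=j\equiv1\pmod 3$. Its $B$-indices increase within $[j,i']$, and its final $A$-index is at least $i'-m+1$.

This gives the following list, which also holds after shifting indices by a multiple of 3. Here $r\in A$, $c'\in B$, and $c$ is outer for $a_1,a_2$.

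| Row | Pair | Possible temporal paths besides the direct edge |
|---|---|---|
| 1 | $(a_0,b_0),(a_2,b_2),(a_2,b_1),(a_3,b_2)$ | none |
| 2 | $(a_j,b_{j+1})$ | $a_jb_j\,r\,b_{j+1}$ with $r\ne a_j,a_{j+1}$ |
| 3 | $(a_1,b_1)$ | $a_1c\,a_2b_1$ |
| 4 | $(a_1,b_0)$ | $a_1c\,a_2b_0$ |
| 5 | $(a_2,b_0)$ | $a_2b_2a_1b_0$ |
| 6 | $(a_1,b_{-1})$ | starts with $a_1c\,a_2$, or with $a_1c'a_0$ where $c'\ne b_0$ |
| 7 | $(a_3,b_1)$ | ends with $a_1c\,a_2b_1$, or is $a_3c'a_2b_1$ where $c'\ne b_2$ |

The same lifting shows that a cross-edge path from $a_0$ to $a_1$ ends with $b_0a_1$, and that one from $b_1$ to $b_0$ starts with $b_1a_1$. Hence every spanner $H$ satisfies:

(∗) If $a_1b_0\notin H$, then $H$ has an edge inside $A$ at $a_1$. If $a_1b_1\notin H$, then $H$ has an edge inside $B$ at $b_1$.

### 2.2 Two trees

Let $H$ be a spanner. We may assume $|H|\le3n$. After rotating indices by a multiple of 3, we may also assume $\deg_H(b_m)\le36$.

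Take indices in $\{1,\dots,m\}$. An edge is *early* if it lies inside $B$ or equals $a_jb_i$ with $j\le i$. All other edges are *late*. At each vertex, the early edges precede the late ones. Temporal paths to $b_m$ use only early edges. Temporal paths from $a_m$ use only late edges and edges at $b_m$.

For $v\ne b_m$, let $o(v)$ be the latest first edge of a temporal $v$–$b_m$ path in $H$. For $v\ne a_m$, let $\iota(v)$ be the earliest last edge of a temporal $a_m$–$v$ path in $H$. Say that $v$ *owns* these edges.

If $o(u)=uv$ with $v\neq b_m$, then $o(u)<o(v)$. If $\iota(u)=uv$ with $v\ne a_m$, then $\iota(u)>\iota(v)$. So $o$ and $\iota$ are injective, and their images overlap only in edges at $b_m$. If $X$ edges of $H$ have no owner, then
$$|H|\ge 2n-38+X.$$

Call a vertex *clean* if it is not $a_m$, $b_m$, an $H$-neighbour of $b_m$, or an end of an unowned edge of $H$. At a clean vertex $v$, the edge $o(v)$ is the last early edge of $H$, and $\iota(v)$ is the first late one. Consequently, for edges of $H$ with two clean ends:

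- **(E)** At most one end of $a_jb_j$ has another early cross edge in $H$.
- **(L)** At most one end of $a_{j+1}b_j$ has another late cross edge in $H$.

Partition the vertices into $N$ *blocks*, the shifts of $\{b_0,a_1,b_1,a_2,b_2,a_3\}$ by multiples of 3. A block is clean if all its vertices are clean. The number $D$ of other blocks is at most $2X+38$.

### 2.3 Clean blocks

Consider a clean block, with indices written relative to it. All edges below are edges of $H$, and the edges in row 1 are present. In each path in the table, the two edges at $r$, at $c$, or at $c'$ are both early or both late.

**Type I: $a_1b_0\notin H$.** We claim that $a_1$ has a late cross edge.

Row 4 gives edges $a_1c$, $a_2c$ and $a_2b_0$. Suppose $a_1c$ is early. Then so is $a_2c$, and by (E), $a_2b_2$ is the only early cross edge at $b_2$. Row 2 for $(a_1,b_2)$ therefore gives late edges $rb_1,rb_2$ with $r\ne a_2$. Now $rb_1$ and $a_2b_0$ violate (L) for $a_2b_1$.

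**Type II: $a_1b_0\in H$ and $a_1b_1\notin H$.** We claim that $b_1$ has an early cross edge.

Rows 2 and 3 give edges $a_1b_2$, $a_1c$ and $a_2c$. By (E) for $a_2b_2$, the edge $a_2c$ is late, hence so is $a_1c$. By (L), $a_1b_0$ is the only late edge at $b_0$. Row 2 for $(a_0,b_1)$ now gives an early cross edge at $b_1$.

**Type III: $a_1b_0,a_1b_1\in H$.** We first show:

(∗∗) The only early cross edge at $a_2$ is $a_2b_2$, and the only late cross edge at $a_1$ is $a_1b_0$.

Suppose $a_1b_2\in H$. Then (E) gives the first assertion. It also shows that $a_1b_1$ is the only early cross edge at $b_1$. Row 2 for $(a_0,b_1)$ then gives a late edge $rb_0$ with $r\ne a_1$, and (L) gives the second assertion.

Suppose $a_1b_2\notin H$. Row 5 gives $a_2b_0\in H$, so (L) gives the second assertion. It also shows that $a_2b_1$ is the only late edge at $b_1$. Row 2 for $(a_1,b_2)$ then gives an early edge $rb_2$ with $r\ne a_2$, and (E) gives the first assertion.

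By (∗∗) and row 6, $a_0$ has an early cross edge other than $a_0b_0$. By (∗∗) and row 7, $a_3$ has a late cross edge other than $a_3b_2$.

It follows that two consecutive blocks cannot both have type III. Otherwise $a_3$ has both kinds of additional edge. Then $a_3b_2$ is the only late edge at $b_2$, and $a_3b_3$ is the only early cross edge at $b_3$. Row 2 leaves no path from $a_2$ to $b_3$.

### 2.4 Counting

In a clean block every $A$-vertex has a late cross edge, so it owns no edge inside $A$. By (∗), each type I block meets an edge inside $A$, which must be owned by its other end. A vertex owns at most one such edge. So there are at most $3D$ blocks of type I.

In a clean block every $B$-vertex has an early cross edge, except possibly $b_1$ in type I. So at most $6D$ vertices own an edge inside $B$. By (∗), there are at most $6D$ blocks of type II.

Every type III block is followed by a block not of type III. Thus
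$$N\le2(D+3D+6D)\le40X+O(1).$$
This gives $X\ge n/240-O(1)$ and proves Theorem 1. ∎

## 3. Two tools, and Theorem 3

From now on $V$ is the vertex set of an arbitrary temporal clique.

**Lemma 4.** Let $S,T\subseteq V$ be equal or disjoint, and let $N=|S\cup T|$. There are at most $8N\log_2N$ edges between $S$ and $T$ that join every $s\in S$ to every $t\in T$ by a temporal path with at most three edges.

*Proof.* For $c\in T$, take all edges from $S$ to $c$. For each $t\in T\setminus\{c\}$, also take the edge $at$, where $a\in S\setminus\{c,t\}$ maximizes $ac$ subject to $ac<at$, if such an $a$ exists. These edges join $s$ to $t$ whenever $sc<st$, via $sc\to ac\to at$. The mirror construction at $r\in S$ joins $s$ to $t$ whenever $st<rt$. Their union $F(r,c)$ has at most $4N$ edges.

For any two pairs $(s,t)$ and $(r,c)$, either $F(r,c)$ joins $s$ to $t$, or $F(s,t)$ joins $r$ to $c$. This is immediate if the pairs share a vertex. Otherwise, failure of both would give $rt<st<sc$ and $sc<rc<rt$.

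So among any $M$ pairs, one has a set $F$ that joins at least $(M+1)/2$ of them. At most $2\log_2N$ greedy rounds join all pairs. ∎

**Representatives.** Fix a nonempty $C\subseteq V$ and a partition of $V$ into $g$ parts. For $v\notin C$, the *standard edges* $\mathrm{out}(v)$ and $\mathrm{in}(v)$ are its earliest and latest edges to $C$. Vertices of $C$ need no standard edges.

Group the vertices outside $C$ by their part and by the end of $\mathrm{out}(v)$ in $C$. Let $v^+$ be the member of the group of $v$ whose out-edge is latest. Define $v^-$ by the mirror rule. Then
$$\mathrm{out}(v)\to\mathrm{out}(v^+),\qquad \mathrm{in}(v^-)\to\mathrm{in}(v).$$
There are at most $2g|C|$ representatives $v^\pm$. For distinct representatives $q,p$, put
$$W(q,p)=\{q,p\}\cup\{v:qv<\mathrm{out}(q)\}\cup\{v:vp>\mathrm{in}(p)\}.$$
This set misses $C$. A *bypass* is a temporal $q$–$p$ path with 2 to 7 edges and no inner vertex in $W(q,p)$.

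The *core* consists of all edges among $C$ and the representatives, together with a shortest bypass for each pair that has one. It has $O(g^2|C|^2)$ edges.

**Lemma 5.** The core, together with $\mathrm{out}(s)$ and $\mathrm{in}(t)$ where defined, joins $s$ to $t$:

- within 4 edges if $s\in C$, $t\in C$, or $s^+=t^-$;
- within $\ell+4$ edges if $(s^+,t^-)$ has a bypass with $\ell$ edges.

*Proof.* A bypass fits between $\mathrm{out}(s^+)$ and $\mathrm{in}(t^-)$. If $s^+=t^-$, then $\mathrm{out}(s^+)\to\mathrm{in}(t^-)$. If $s\in C$ and $t\notin C$, use $st^-\to\mathrm{in}(t^-)\to\mathrm{in}(t)$. The mirror case is the same, and two vertices of $C$ are joined directly. ∎

*Proof of Theorem 3.* Lemma 4 gives the first statement.

For the second, a random set $C$ of size $O(\sqrt n/\log n)$ meets both the first and the last $\sqrt n\log^2n$ neighbours of every vertex. Take $g=1$. If all pairs of representatives have bypasses with at most three edges, Lemma 5 gives stretch 7 with $2n+o(n)$ edges.

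Otherwise, let $(q,p)$ have no such bypass, and put $W=W(q,p)$. Then $|W|=O(\sqrt n\log^2n)$. For $s,t\notin W$ we cannot have $qt<st<sp$. So $F(q,p)$, built with $S=T=V$, joins all these pairs with at most $4n$ edges.

Now form standard edges and representatives with $W$ in place of $C$, at a cost of $2n$ edges. Apply Lemma 4 inside $W$, and in both directions between $W$ and the representatives. This costs $o(n)$ edges and joins all remaining pairs within five edges. ∎

## 4. The upper bound

Standard edges cost two per vertex and fail only for pairs without a bypass. We show that these obstructions are arranged on a circle. A vertex tied to one place on the circle then needs two edges in one of its roles (source or target), and half an edge in the other.

Assume $n$ is large, and put
$$Z=\lfloor n^{1/200}\rfloor,\qquad L=Z^3,\qquad K=10L,\qquad D=\lceil n^{19/20}\log^2n\rceil.$$
We construct a spanner $H$ with $\frac52n+O(n/Z)$ edges.

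### 4.1 Sampling the obstructions

A *barrier* is a triple $(q,p,W)$ with $q\ne p$ such that:

- $W$ is the union of $\{q,p\}$, an initial segment of the neighbours of $q$, and a final segment of the neighbours of $p$, both in time order;
- every temporal $q$–$p$ path with 2 to 7 edges has an inner vertex in $W$.

There are at most $n^4$ barriers.

**Lemma 6.** There are sets $C,V_S,V_T\subseteq V$ and barriers $(q_i,p_i,W_i)$, $1\le i\le m$, with the following properties.

(a) $1\le|C|=O(n^{1/4}\log n)$, and every barrier with $W\cap C=\emptyset$ has $q\in V_S$ and $p\in V_T$.

(b) $m=O(n^{1/20})$ and $|\bigcup W_i|=O(n^{4/5})$. Each vertex lies in at most five $W_i$. For $i\ne j$, we have $p_j,q_j\notin W_i$.

(c) Let $I$ be a set of vertices that is consecutive in the time order at some vertex. If $I$ contains $k$ of the $p_i$, then $|I\cap V_T|\le(k+1)D$. The same holds for the $q_i$ and $V_S$.

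*Proof.* Give the barriers nonnegative weights of maximum total, subject to two constraints for every vertex $v$:

- barriers with $p=v$ have total weight at most 1;
- barriers with $v\in W$ have total weight at most $n^{3/4}$.

Let $V_T$ be the set of vertices whose first constraint is tight. The optimum is at most $n$. So an optimal dual solution $(z,\mu)$ has $\mu(V)\le n^{1/4}$, and $z_p+\mu(W)\ge1$ for every barrier. By complementary slackness, $\mu(W)\ge1$ whenever $p\notin V_T$. With high probability, a sample of $O(n^{1/4}\log n)$ vertices drawn proportionally to $\mu$ meets all these sets $W$.

The mirror program gives $V_S$, a second weighting and a second sample. Let $C$ be the union of the two samples and one arbitrary vertex. This proves (a).

Select each barrier independently, with probability $n^{-19/20}$ times the sum of its two weights. The expected number selected is at most $2n^{1/20}$. For each vertex, the expected number of selected sets containing it is at most $2n^{-1/5}$. Therefore:

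- Some vertex lies in six selected sets with probability $O(n\cdot n^{-6/5})$.
- An end of one selected barrier lies in the set of another with probability $O(n^{1/20-1/5})$.
- A fixed interval with at least $D$ members of $V_T$ contains no $p_i$ with probability at most $e^{-\log^2n}$. There are at most $n^3$ intervals. The same holds for $V_S$.

With positive probability none of these events occurs and, by Markov's inequality, both size bounds in (b) hold. Splitting $I$ at the $p_i$ or the $q_i$ gives (c). ∎

We will use a partition that respects membership in $V_S$ and $V_T$. Lemmas 5 and 6(a) then give the following, even if $C$ is enlarged.

(1) If $s\notin V_S$ or $t\notin V_T$, the core and the standard edges of $s$ and $t$ join $s$ to $t$ within 11 edges.

If $m<100K$, then (c) gives $|V_S\cup V_T|=O(LD)$. The core, all standard edges, and Lemma 4 on $V_S\cup V_T$ give a spanner of stretch 11 with $2n+O(n/Z)$ edges. So assume $m\ge100K$.

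### 4.2 The circle

Call the vertices $p_i,q_i$ *hubs*. For distinct $j,i,k$, write $R(j,i,k)$ if $q_jp_i<q_jp_k$. The path $q_kp_iq_jp_k$ is not temporal, so $R(j,i,k)$ implies $q_jp_i<q_kp_i$.

Each of these two conditions holds for exactly three of the six orderings of a triple, so they are equivalent. Hence the truth value of $R$ flips when we exchange the last two arguments, and also when we exchange the first and last. Thus $R$ is invariant under cyclic shifts. Each $R(j,\cdot,\cdot)$ is a linear order, so $R$ is a cyclic order. Index the barriers by $\mathbb Z_m$ in this order.

For integers $i<j<i+m$, write $[i,j]$ both for an arc of the circle and for the edge $p_iq_j$. Larger arcs come earlier:
$$[i,j]\to[i,j']\to[i',j']\qquad\text{if } i\le i'<j'\le j.\tag{2}$$
The mirror exchanges $p_i$ with $q_i$, keeps the cyclic order, and replaces $[i,j]$ by $[j,i+m]$.

An index $k$ is *valid* for $v$ if $v\notin W_k$. At most five indices are invalid for $v$. Call $v$ *exceptional* if some index is invalid for it.

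**Lemma 7.** Suppose a chain of at most five edges leads from $[i,j]$ to $[i',j']$ and has at most two vertices besides the ends of these two edges. Then at most ten indices lie strictly inside $[i',j']$ and outside $[i,j]$.

*Proof.* Otherwise one such index $k$ is valid for both additional vertices. By (2), we can prepend $q_kp_i$ and append $q_{j'}p_k$. The resulting chain contradicts barrier $k$. ∎

### 4.3 Positions on the circle

Let $i$ be valid for $v$, and let $i^-\ge i-6$ be the previous valid index. Call $i$ a *launch* of $v$ if $vp_i<q_{i^-}p_i$. Call it a *landing* if $vq_i>p_{i^-}q_i$. In these two cases, respectively,
$$vp_i\to[i,i+m-6],\qquad [i-6,i]\to vq_i.\tag{3}$$

For distinct valid $i,k$, the path $q_kp_ivp_k$ is not temporal. Hence
$$vp_i<vp_k\ \Longrightarrow\ vp_i<q_kp_i.\tag{4}$$
So $i$ is a launch whenever $vp_i<vp_{i^-}$. In particular, every vertex has a launch.

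A vertex is a *free source* if it has two launches at cyclic distance at least $K$; designate two such launches. Otherwise it is a *pinned source*. Its launches then lie in an arc $[\sigma,\sigma+K)$ starting at a launch $\sigma$. Designate $\sigma$ and call it the *position* of the vertex. Define free targets, pinned targets and their positions $\tau$ in the same way, using landings.

For a pinned vertex at position $x$, an index is *admissible* if it is valid and lies in $[x-m+2K,\,x-20]$.

**Lemma 8.** No vertex is both a pinned source and a pinned target. For a pinned source $s$, the edges $sp_i$ increase with admissible $i$, and
$$[i,\sigma+K]\to sp_i\to[i,\sigma-6].\tag{5}$$
For a pinned target $t$, the edges $tq_i$ decrease with admissible $i$, and
$$[\tau-6,i+m]\to tq_i\to[\tau+K,i+m].\tag{6}$$

*Proof.* If $v$ were pinned in both roles, some valid $i$ would be neither a launch nor a landing. Then $q_ivp_i$ or $q_{i^-}p_i\,v\,q_ip_{i^-}$ would be temporal, contradicting a barrier.

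A pinned source $s$ has no launch in $[\sigma-m+K,\sigma)$. So $sp_i$ increases over the valid indices in this range. Applying (4) with $k=\sigma^-$ gives the right arrow of (5).

For the left arrow, let $k$ be the last valid index below $\sigma+K$, and let $i_0+m$ be the next valid index. Then $i_0$ is not a launch, and $i_0\le i<k$. If the left arrow failed, the chain
$$q_kp_{i_0}\to sp_{i_0}\to sp_i\to[i,\sigma+K]\to[k,\sigma+K]$$
would contradict barrier $k$. The statements about targets are mirrors. ∎

Two pinned sources $a,a'$ are *distant* if their positions are at cyclic distance at least $12K$. A distant pair is *fast* if $aa'$ is earlier than some edge $ap_i$ or $a'p_i$ with admissible index. The mirror definitions apply to pinned targets.

**Lemma 9.** If $a,a'$ is a fast pair of sources, then $aa'$ is earlier than all such edges.

*Proof.* Let the positions satisfy $\sigma-m<\sigma'<\sigma$. By (5) and Lemma 7, the following rule holds for admissible $i,i'$, and also with $a,a'$ exchanged:

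> If $aa'<ap_i$ and eleven inner indices of $[i,\sigma-6]$ lie outside $[i',\sigma'+K]$, then $aa'<a'p_{i'}$.

Suppose $aa'<ap_i$ for some admissible $i$. Apply the rule three times.

1. The indices $\sigma-19,\dots,\sigma-7$ give $aa'<a'p_{i_1}$ for a valid $i_1\in[\sigma-m,\sigma-m+5]$.
2. The indices $\sigma'-19,\dots,\sigma'-7$ then give $aa'<ap_{i_2}$ for a valid $i_2\in[\sigma',\sigma'+5]$.
3. The indices in $(\sigma'+K,\sigma'+2K)$ then give $aa'<a'p_{i'}$ for every admissible $i'$.

Now repeat with $a,a'$ exchanged. ∎

### 4.4 Construction

**The core.** Add the hubs to $C$. Partition $V$ by membership in $V_S,V_T$ and by designated launches and landings. There are $O(m^4)$ parts, so the core has $O(n^{9/10}\log^2n)$ edges. Put it in $H$.

A source *reaches* an arc $I$ if $H$ has a chain of at most three edges from the source, followed by a hub edge whose arc contains $I$. A target is *fed by* $I$ if some hub edge whose arc lies in $I$ is followed in $H$ by a chain of at most three edges to the target. If $s$ reaches $I$ and $t$ is fed by $I$, then (2) joins $s$ to $t$ within nine edges.

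By (3), a source with its standard out-edge reaches $[i,i+m-6]$ for each designated launch $i$. The chain is $\mathrm{out}(s)\to\mathrm{out}(s^+)\to s^+p_i$, or just $sp_i$ if $s\in C$. Likewise, a target with its standard in-edge is fed by $[i-6,i]$ for each designated landing $i$.

A source *departs at* $x$ if it reaches $[x+3K,x+m-3K]$. A target *arrives at* $x$ if it is fed by $[x-3K,x+3K]$. A departure and an arrival at distance at least $6K$ give a path.

**Fast pairs.** Take a maximal matching of fast pairs of sources. For each pair $a,a'$, add:

- the edge $aa'$;
- for each of the two vertices, its edge to $p_i$ at its first admissible index $i$;
- the standard in-edges of both vertices.

By Lemma 9 and (5), both vertices depart at both positions. The cost is $5/2$ per vertex. Do the mirror for targets.

Let $A$ and $B$ be the unmatched pinned sources and pinned targets. Vertices that are free in both roles get both standard edges.

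**Windows.** Cut the circle into *windows* $[w,w')$ of length between $L$ and $2L$. By averaging over rotations, we may assume that only $O(n/Z^2)$ vertices of $A\cup B$ have positions within $4Z$ of a window boundary. The *zone* of the window $[w,w')$ is $[w-3Z,w-50]$.

A window is *heavy* if it contains the positions of more than $n/Z$ vertices of $A\cup B$. There are at most $Z$ heavy windows. Their vertices get both standard edges.

Let $U$ consist of the vertices of $(A\cap V_S)\cup(B\cap V_T)$ positioned within distance 6 of a heavy window. Fix a heavy window $[w,w')$ and put $i=w-50$. By (5), each non-exceptional source $s$ of $U$ near this window satisfies
$$[i,w'+6+K]\le sp_i\le[i,w-12].$$
This interval at $p_i$ contains $O(L)$ of the $q_j$. By Lemma 6(c), it contains $O(LD)$ members of $V_S$. With the mirror bound, $|U|=O(ZLD)$. Apply Lemma 4 to $U$, adding $O(n/Z)$ edges.

Let $A_0,B_0$ be the vertices of $A,B$ in the other windows. Such a vertex is *irregular* if it is exceptional or positioned within $4Z$ of a boundary. Give each irregular vertex both standard edges. Also give it all edges to hubs with valid indices in the zones of its own window and the two adjacent windows. This costs $O(n/Z)$.

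**Local pairs.** Call $s\in A_0$ and $t\in B_0$ *local* if their positions lie in one window or are at distance less than 6. Let $N(t)$ consist of the sources $s$ local to $t$ such that
$$sp_i<st\quad\text{for every $i$ in the zone of $t$'s window that is valid for $s$.}\tag{7}$$
Also put the hub $q_\tau$ in $N(t)$, where $\tau$ is the position of $t$. It satisfies (7) by (2) and (3). For each $a\in N(t)$, the edges $ap_i$ increase over the valid indices of this zone. Define $N(s)$ by the mirror rule.

Every local pair has $s\in N(t)$ or $t\in N(s)$. To see this, let $w$ be the start of the later of their windows, and choose $k\in[w-40,w-30]$ valid for both. Barrier $k$ gives $sp_k<st$ or $st<tq_k$. The claim follows from the monotonicity in Lemma 8.

**Stars and partners.** Choose $u\in\{0,\dots,Z-1\}$ uniformly and toss one fair coin. In every window put
$$\{y,y'\}=\{w-2Z+u,\ w-2Z+u+6\},$$
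with the coin deciding which is smaller. Add $sp_y$ for each non-irregular $s\in A_0$ in the window, and $tq_{y'}$ for each non-irregular $t\in B_0$ in it.

Perform the next three steps for each $t\in B_0$, using the indices of its window. Perform their mirrors, with $y$ and $y'$ exchanged, for each $s\in A_0$.

*Step 1.* The *partner* of $t$ is the vertex $a\in N(t)$ that maximizes $ap_y$ among those for which $y$ is valid. Add $at$. Since $q_\tau$ is a candidate,
$$[y,\tau]\to ap_y\to at.\tag{8}$$
Every non-exceptional $s\in N(t)$ is now joined to $t$ by $sp_y\to ap_y\to at$.

*Step 2.* For each of the first six indices $i$ of the zone, let $a_i$ be the exceptional member of $N(t)$ with the latest edge to $p_i$, among those for which $i$ is valid. Every exceptional $s\in N(t)$ has $sp_i\to a_ip_i$ for one of these six indices.

If $y$ is valid for all six $a_i$, this chain continues with $a_ip_y\to ap_y\to at$. Otherwise call $t$ *unlucky*, and add the six edges $a_it$ and both standard edges of $t$. In either case all of $N(t)$ is joined to $t$. A target is unlucky with probability at most $30/Z$.

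*Step 3.* Let $y^*$ be the first index at least $y'+6$ that is valid for the partner $a$. Add $ap_{y^*}$. If $y>y'$, then $y^*=y$ and this edge is already present. In both cases,
$$[y^*,\tau+12]\to ap_{y^*}\to at.\tag{9}$$
The right arrow is (7). If the left arrow failed, the chain $[y,\tau]\to ap_y\to ap_{y^*}\to[y^*,\tau+12]$ would contradict Lemma 7.

**The other role.** Call a vertex of $A_0\cup B_0$ *plain* if it is neither irregular nor unlucky. It remains to serve plain vertices of $A_0$ as targets. Plain vertices of $B_0$ are served as sources by the mirror construction.

Call a plain vertex $a$ *adopted* if it is the partner of a plain target $t$. Then $tq_{y'}\to at$. Otherwise (8) and (6) would give
$$[y,\tau]\to ap_y\to at\to tq_{y'}\to[\tau+K,y'+m],$$
contradicting Lemma 7. Every chain we use to a plain target $t$ ends with $tq_{y'}$ or $at$. So it extends to $a$, and $a$ needs no further edge.

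Among the other plain vertices of $A_0$, add a maximal matching of distant pairs. No such pair is fast. By (5), each matched pair has $[y,\sigma+K]\to ap_y\to aa'$, and likewise at $a'$. Hence both vertices arrive at both positions.

The unmatched vertices lie in $O(1)$ windows, none heavy. There are $O(n/Z)$ of them, and we give them their standard in-edges.

### 4.5 Every pair is joined

Adopted vertices, in their other role, inherit the chains of the vertices that adopt them, so we set these roles aside. Every remaining source departs somewhere, and every remaining target arrives somewhere.

A source that departs at two distant positions is joined to every target, since one of the two is at distance at least $6K$ from the target's arrival. The mirror statement also holds. This settles the roles served by either kind of matching.

Each remaining target is fed by an arc of length at most $3L$, through its standard in-edge or through (8). A free source with its standard out-edge reaches this arc from one of its two designated launches. By this and its mirror, only pairs $s\in A$, $t\in B$ remain.

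Local pairs were joined in Steps 1 and 2. For a non-local pair there are three cases.

**Both vertices are plain.** Their windows differ. By the mirror of (8), $s$ reaches $[\sigma,y'_s+m]$, and $t$ is fed by $[y_t,\tau]$. Subscripts indicate the window. The arcs $[y'_s,\sigma]$ and $[y_t,\tau]$ each lie in the set $[w-2Z,w'-4Z]$ of their own window. These sets are disjoint, so $s$ reaches $[y_t,\tau]$.

**Exactly one vertex is plain.** By symmetry it is $t$, with window $[w,w')$. Then $s$ has its standard edges, and we may take $\sigma\in[w'-m,w)$. The source reaches $[\sigma,\sigma+m-6]$.

- If $\sigma\le y^*$, this arc contains $[y^*,\tau+12]$, and (9) applies.
- If $\sigma>y^*\ge y'+6$, it contains $[\tau-6,y'+m]$, and (6) applies.

**Neither vertex is plain.** Both have standard edges. If their positions are at distance at least 6, then $[\sigma,\sigma+m-6]$ contains $[\tau-6,\tau]$. Otherwise one of them lies in a heavy window, because the pair is not local. Then either (1) applies or both lie in $U$.

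Paths given by (1) have at most 11 edges. All other paths, including the extensions to adopted vertices, have at most nine.

### 4.6 Size

Let $\alpha(u)$ be the number of distinct partners of targets when $y=w-2Z+u$ in every window. Let $\beta(u)$ be the mirror quantity. Up to an expected total of $O(n/Z)$ edges, the cost is as follows:

- each vertex costs at most $5/2$;
- each adopted vertex saves $1/2$;
- Step 3 costs one edge per partner, on one side only.

All but an expected $O(n/Z)$ partners are adopted. So, up to this error, the excess over $5n/2$ is at most
$$\tfrac12\big(\alpha(u)-\beta(u+6)\big)\ \text{ if } y<y',\qquad \tfrac12\big(\beta(u)-\alpha(u+6)\big)\ \text{ if } y>y'.$$
The average over the coin and $u$ telescopes to $O(n/Z)$. Some choice therefore gives $|H|\le\frac52n+O(n/Z)$. This proves Theorem 2. ∎

## 5. What remains open

For large $n$, the ratio $f(n)/n$ lies between $2+\frac1{240}-o(1)$ and $\frac52+o(1)$. We do not determine the exact constant. Whether stretch 3 is possible with $O(n)$ edges [5, 6] also remains open. Theorem 3 reduces that gap to a logarithmic factor.
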